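\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{recall}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ld}[1]{\check{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
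\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\coMod}{coMod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\spec}{Spec}

\title{Chromatic Satake over the regular locus, one root at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected, almost simple, simply-laced complex group, and let $k$ be $2$-periodic rational cohomology, complex K-theory, or elliptic cohomology. A theorem of Devalapurkar describes the graded category of torus-equivariant local systems of $k$-modules on the affine Grassmannian of $G$. It is the category of quasicoherent sheaves on the regular locus of the additive, multiplicative, or elliptic Grothendieck--Springer stack of the dual group. We give a short proof, for all isogeny types and in all characteristics. A single triangularity argument replaces the rank one calculations for all three theories. An induction on positive roots replaces the Friedman--Morgan--Davis theory of bundles on elliptic curves.
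\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Geometric Satake over the regular locus}

Let $G$ be a connected, almost simple, simply-laced group over $\cc$, with maximal torus $T$ and affine Grassmannian $\Gr_G$. Let $\ld G\supseteq\ld B\supseteq\ld T$ be the dual group, with its Borel subgroup and torus. The derived Satake equivalence \cite{BF} and its Iwahori-equivariant form \cite{ABG} describe constructible sheaves on $\Gr_G$ in terms of $\ld G$. Their restriction to local systems is governed by a calculation in homology:

\begin{theorem}[Bezrukavnikov--Finkelberg--Mirkovi\'c \cite{BFM}, Yun--Zhu \cite{YZ}]
The group scheme $\spec \mathrm{H}^T_*(\Gr_G;\cc)$ is the pullback to $\fr t$ of the regular centralizer of $\ld G$.
\end{theorem}

Devalapurkar \cite{Dev} extended this picture to other coefficients. Let $k$ be $\QQ[u^{\pm1}]$, $\KU$, or an even $2$-periodic $\mathbf{E}_\infty$-ring with an oriented elliptic curve $E$. Accordingly, let $\GG_0$ be $\GG_a$, $\GG_m$, or $E$, over $\pi_0k$. Since $G$ is simply-laced, the compact torus $\ld T_c$ acts on $\Gr_G$ through the adjoint torus. Its genuine equivariant homology $\pi_0\cF_{\ld T}(\Gr_G)^\vee$ is a sheaf of coalgebras on $\Hom(\mathbb{X}^*(\ld T),\GG_0)$. By definition, $\Loc^\gr_{\ld T_c}(\Gr_G;k)$ is the derived $\infty$-category of comodules over this sheaf \cite[Definition 4.4]{Dev}.

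\begin{theorem}[{Devalapurkar, \cite[Theorem 1.4]{Dev}}]\label{thm:main}
Let $F$ be an algebraically closed field over $\pi_0k$, and take the dual groups over $F$. In the three respective cases there are equivalences
\begin{align*}
\Loc^\gr_{\ld T_c}(\Gr_G;\QQ[u^{\pm1}])\otimes_\QQ F&\simeq\QCoh\big((\ld G\times^{\ld B}\ld{\fr b})^\reg/\ld G\big),\\
\Loc^\gr_{\ld T_c}(\Gr_G;\KU)\otimes_\Z F&\simeq\QCoh\big((\ld G\times^{\ld B}\ld B)^\reg/\ld G\big),\\
\Loc^\gr_{\ld T_c}(\Gr_G;k)\otimes_{\pi_0k}F&\simeq\QCoh\big(\Bun^0_{\ld B}(E)^\reg\big).
\end{align*}
In each case the regular locus is open, and its complement has codimension $2$.
\end{theorem}

\subsection{A simpler proof}

Our aim is to reprove Theorem \ref{thm:main}. Like \cite{BFM} and \cite{Dev}, we compare two flat group schemes in codimension one. The argument in \cite{Dev} is run separately for each theory. It localizes to subgroups of semisimple rank one, computes their homology by a spectral sequence and a gluing square, and matches the result with a centralizer for each rank one group. For the elliptic case it imports the Friedman--Morgan section \cite{FM1} and the structure of regular bundles from \cite{Dav}, which rest on unstable bundles, the theta bundle, and the Kontsevich--Mori compactification.

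We use none of these. The three stacks in Theorem \ref{thm:main} are all $\Bun^0_{\ld B}(C)$ for a cubic curve $C$. Filtering $\ld B$ by root subgroups presents this stack as a tower whose steps are locally quotients $\Aff^1/\GG_a$. The regular centralizer in codimension one can be read off from the tower: it is obtained from $\ld T$ by adjoining one function $b=(e^\alpha-1)/a_\alpha$. In $\Gr_G$, the function $b$ is the class of a $2$-sphere, and translates of its powers are triangular with respect to the Schubert cells. This proves the theorem whenever a Kostant section exists. In the elliptic case we build a section for adjoint $\ld G$ by climbing the same tower, and the other isogeny types follow formally.

Besides standard algebraic geometry and the formal properties of equivariant homology, we quote only the regularity of the classical elements of Kostant and Steinberg recalled in Corollary \ref{cor:affine}.

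\begin{remark}
The passage through the adjoint group cannot be avoided. An elliptic Kostant section for simply connected $\ld G$ is asserted in \cite[Proposition 8.2]{Dev}, but Appendix \ref{app} shows that it need not exist. Theorem \ref{thm:main} is true nonetheless. Whenever a section $\kappa$ exists, our equivalence is symmetric monoidal and carries the forgetful functor to $\kappa^*$. In the remaining elliptic cases we make no claim about tensor structures, which are not part of Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
Several ideas below come from earlier work. Singular cubics are used to unify the three settings in \cite{FM2,BN}. That regular loci are gerbes is the point of view of \cite{DG}. Lemma \ref{lem:tower}(b) is a version of \cite[Lemma 3.1.11]{Dav}. Writing Schubert classes as triangular combinations of fixed points goes back to Kostant--Kumar \cite{KK}. The homology of $\Gr_{\mathrm{SL}_2}$ is described through fixed points in \cite{GKM}, and oriented theories are treated in \cite{Zho}. Lemma \ref{lem:nilpotent} is due to Springer and Keny \cite{Spr,Ken}; our proof borrows the Bruhat stratification of the Peterson variety \cite{Kos2,Rie}. Obstructions to universal bundles are discussed in \cite[\S4.3]{FM1}, and the role of isogenies in the K-theoretic comparison in \cite[\S2.5]{Web}.
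\end{remark}

\subsection{Outline}

Section \ref{sec:regular} describes the tower. Section \ref{sec:homology} compares it with homology and proves the first two equivalences. Section \ref{sec:elliptic} proves the third. The appendix is not needed for the proof.

\subsection{Notation and terminology}

From now on, schemes and stacks are over $F$, and $\QCoh$ is derived. Let $\Lambda=\mathbb{X}^*(\ld T)=\mathbb{X}_*(T)$, of rank $r$. Let $\Phi\subseteq\Lambda$ be the roots of $\ld G$, with those of $\ld B$ positive. Put $Q=\Z\Phi$, and normalize the invariant form by $(\alpha,\alpha)=2$. The torus $\ld T_c$ acts with weight $\alpha$ on the root subgroup of $G$ whose coroot is $\alpha$.

Put $\cM=\Hom(\Lambda,\GG_0)$, a smooth variety with function field $K$. A root $\alpha$ gives a flat homomorphism $\cM\to\GG_0$. Its kernel is a divisor $D_\alpha$, and $a_\alpha$ denotes a local equation for it. Any $m$ linearly independent roots give a surjection $\cM\to\GG_0^m$, so their divisors meet in codimension $m$. For a point $x$ of $\cM$, not necessarily closed, let $\Phi_x=\{\alpha\in\Phi: x\in D_\alpha\}$. This is the root system of a connected reductive subgroup $\ld G_x\supseteq\ld T$ of $\ld G$, with Borel subgroup $\ld B_x=\ld T\ld N_x\subseteq \ld B$. We write $e^\lambda$ for the basis elements of a group ring $R[\Lambda]$.

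\section{The regular locus}\label{sec:regular}

\begin{setup}
Let $C$ be a cuspidal cubic, a nodal cubic, or $E$, so that its smooth locus is $\GG_0$, with origin $o$. The map $p\mapsto\cO(p-o)$ identifies $\GG_0$ with $\Pic^0(C)$. Put $\cX=\Bun^0_{\ld B}(C)$. Degree zero $\ld B$-bundles on $\PP^1$ are constant, and descending one to the cuspidal or nodal cubic amounts to giving an element of $\ld{\fr b}$ or $\ld B$. Thus $\cX$ is
\[
\ld{\fr b}/\ld B=(\ld G\times^{\ld B}\ld{\fr b})/\ld G,\qquad
\ld B/\ld B=(\ld G\times^{\ld B}\ld B)/\ld G,\qquad\text{or}\qquad\Bun^0_{\ld B}(E).
\]
List the positive roots $\beta_1,\dots,\beta_n$ by nondecreasing height. Let $B_j$ be the quotient of $\ld B$ by the product of the root subgroups for $\beta_{j+1},\dots,\beta_n$, and put $\cX_j=\Bun^0_{B_j}(C)$. We obtain a tower
\[
\cX=\cX_n\to\cdots\to\cX_1\to\cX_0=\cM\times B\ld T,
\]
where the projection to $B\ld T$ is restriction to $o$.
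\end{setup}

\begin{lemma}\label{lem:tower}
\textup{(a)} Let $\beta=\beta_j$ and $P\in\cX_{j-1}(S)$. Let $P_\beta$ be the associated line bundle on $C\times S$, and $L_\beta$ its restriction to $o\times S$. The stack of lifts of $P$ to $\cX_j$ is a torsor under the quotient stack $L_\beta/L_\beta(-D_\beta)$. Locally on $S$, it is therefore $\Aff^1/\GG_a$, with $v\in\GG_a$ acting by $y\mapsto y+a_\beta v$.

\textup{(b)} Over $\spec\cO_{\cM,x}$, the stack $\cX_j$ is unchanged if $B_j$ is replaced by the image of $\ld B_x$.
\end{lemma}

\begin{proof}
Let $\pi:C\times S\to S$ be the projection. The kernel of $B_j\to B_{j-1}$, twisted by $P$, is $P_\beta$. Since $R^2\pi_*P_\beta=0$, lifts exist locally on $S$, and they form a torsor under the Picard stack of $R\pi_*P_\beta[1]$. Up to a line bundle from $S$, we have $P_\beta=\cO(p-o)$, where $p$ is the composite $S\to\cM\xrightarrow{\beta}\GG_0$. Hence $R\pi_*P_\beta$ is the complex of line bundles $\pi_*P_\beta(o)\to P_\beta(o)|_o$, whose differential is the equation $p=o$. This is $L_\beta(-D_\beta)\to L_\beta$, which proves (a).

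For (b), compare the towers for $\ld B_x$ and $\ld B$. If $\beta_j\in\Phi_x$, the $j$th step of the first is the pullback of the $j$th step of the second. Otherwise $a_{\beta_j}$ is a unit, and both steps are isomorphisms.
\end{proof}

By (a), each step of the tower is smooth and surjective of relative dimension $0$, with geometrically irreducible fibres. So $\cX_j\to\cM$ is smooth of relative dimension $-r$, with geometrically irreducible fibres. A point $P$ of a geometric fibre is a locally closed substack of dimension $-\dim\Aut(P)$. Thus $\dim\Aut(P)\geq r$, with equality exactly when $P$ is open in its fibre.

\begin{definition}
Call $P$ \emph{regular} if $\dim\Aut(P)=r$. By semicontinuity, the regular points form an open substack $\cX_j^\reg$. A \emph{Kostant section} of $\cX_j$ is a section of $\cX_j^\reg\to\cM$.
\end{definition}

Each geometric fibre is irreducible, so it has at most one regular point. The maps in the tower are open on fibres, so they preserve regularity.

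\begin{prop}\label{prop:gerbe}
Let $\kappa$ be a Kostant section of $\cX_j$, and let $J=\Aut(\kappa)$.

\textup{(a)} The group scheme $J$ is affine and flat over $\cM$, and $\cX_j^\reg$ is its classifying stack.

\textup{(b)} Let $R=\cO_{\cM,x}$ and $\Psi=\Phi_x\cap\{\beta_1,\dots,\beta_j\}$. If $|\Psi|\leq2$, then
\begin{equation}\label{eq:J}
\cO(J_R)=R[\Lambda][b_\gamma:\gamma\in\Psi]\big/(a_\gamma b_\gamma=e^\gamma-1),
\end{equation}
where the $e^\lambda$ are pulled back along the natural homomorphism $J\to\ld T$.
\end{prop}

\begin{proof}
(a) A geometric fibre of $\cX_j^\reg$ is smooth and has one point, so it is the classifying stack of the automorphism group of that point. Hence $\kappa:\cM\to\cX_j^\reg$ is faithfully flat on each fibre over $\cM$. By the fibrewise criterion it is faithfully flat. Its \v{C}ech groupoid is $J=\cM\times_{\cX_j}\cM$, which is affine over $\cM$ because $\cX_j$ has affine diagonal. This gives (a).

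(b) No element of $\Psi$ is a sum of two others, so the image of $\ld B_x$ in $B_j$ is $\ld T\ltimes\GG_a^\Psi$. By Lemma \ref{lem:tower}, over $R$ we have
\begin{equation}\label{eq:model}
\cX_j=\Aff^\Psi/(\ld T\ltimes\GG_a^\Psi),\qquad (t,v)\cdot y=\big(\gamma(t)y_\gamma+a_\gamma v_\gamma\big)_{\gamma\in\Psi}.
\end{equation}
As $R$ is local, $\kappa$ is given by some $y\in R^\Psi$. In the fibre over $x$ the hyperplanes $y_\gamma=0$ are invariant and the orbit of $y$ is dense, so each $y_\gamma$ is a unit. The stabilizer of $y$ is then \eqref{eq:J}, with $b_\gamma=-v_\gamma/y_\gamma$.
\end{proof}

\begin{remark}\label{rmk:codim}
Suppose that every geometric fibre of $\cX$ has a regular point. Then the complement of $\cX^\reg$ lies over $\bigcup D_\alpha$ and is nowhere dense in each fibre, so it has codimension at least $2$. Equality holds: at a generic point of $D_\alpha$, it is the locus $a_\alpha=y_\alpha=0$ in \eqref{eq:model}.
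\end{remark}

\section{Equivariant homology}\label{sec:homology}

\begin{recall}
We use the following formal properties of equivariant homology; see \cite[\S3]{Lur} and \cite{GM}. It takes cofibre sequences to long exact sequences and satisfies the K\"unneth formula. For a root $\alpha$, the reduced homology of the representation sphere $S^\alpha$ is even and equal to $\cO(D_\alpha)$ in degree zero, and $S^0\to S^\alpha$ induces the inclusion $\cO\subseteq\cO(D_\alpha)$. Indeed, the cohomology of the unit circle in this representation is $\cO_{D_\alpha}$ by definition.

Put $\cA=\pi_0\cF_{\ld T}(\Gr_G)^\vee\otimes_{\pi_0k}F$. The space $\Gr_G$ is the group of based polynomial loops in the compact form of $G$, so $\cA$ is a sheaf of bialgebras on $\cM$. The fixed points $t^\lambda$, for $\lambda\in\Lambda$, give grouplike sections $e^\lambda$ with $e^\lambda e^\mu=e^{\lambda+\mu}$.
\end{recall}

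\begin{theorem}\label{thm:compare}
Let $\kappa$ be a Kostant section of $\cX$, and let $J=\Aut(\kappa)$. Then $\cA\cong\cO_J$ as sheaves of bialgebras on $\cM$. Consequently there is a symmetric monoidal equivalence
\[
\Loc^\gr_{\ld T_c}(\Gr_G;k)\otimes_{\pi_0k}F\simeq\QCoh(\cX^\reg),
\]
which carries the forgetful functor to $\kappa^*$.
\end{theorem}

All the topology is in one lemma, which does not assume that $\kappa$ exists.

\begin{lemma}\label{lem:homology}
The sheaf $\cA$ is flat, with generic stalk $K[\Lambda]$. Let $x\in\cM$ have codimension one, and put $R=\cO_{\cM,x}$. Then
\[
\cA_x=\begin{cases}
R[\Lambda]&\text{if }\Phi_x=\emptyset,\\
R[\Lambda]\big[(e^\alpha-1)/a_\alpha\big]&\text{if }\Phi_x=\{\pm\alpha\}.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $\alpha>0$, put $m_\alpha(\lambda)=\max\{(\lambda,\alpha),\,-(\lambda,\alpha)-1\}$. On a coset of $\Z\alpha$, this function takes each value $0,1,2,\dots$ once. The points of the coset with $m_\alpha\leq m$ are consecutive, and the value $m$ is taken at an end of this string.

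The Iwahori orbit of $t^\lambda$ is a representation of $\ld T_c$, the product of the orbits of the affine root subgroups. Exactly $m_\alpha(\lambda)$ of these lines have weight $\pm\alpha$. Their closures are spheres joining $t^\lambda$ to the points $t^\mu$ with $\mu\in\lambda+\Z\alpha$ and $m_\alpha(\mu)<m_\alpha(\lambda)$.

Enumerate $\Lambda$ compatibly with the closure order on Iwahori orbits, and attach the orbits one at a time. All the homology is even, so we get a filtration of $\cA$ with
\[
\cA_{\leq\lambda}/\cA_{<\lambda}=\cO\Big(\sum_{\alpha>0}m_\alpha(\lambda)D_\alpha\Big),\qquad e^\lambda\mapsto1.
\]
(The same holds over $\pi_0k$, before base change.) This proves everything except the case $\Phi_x=\{\pm\alpha\}$, with $\alpha>0$.

In that case, consider the sphere joining $t^\alpha$ to $t^0$. Its reduced homology $\cO(D_\alpha)$ is a summand of its homology, with $1$ corresponding to the difference of the two poles. Hence $b=(e^\alpha-1)/a_\alpha$ lies in $\cA_x$. Given $\lambda$, let $m=m_\alpha(\lambda)$, and let $\mu,\mu+\alpha,\dots,\mu+m\alpha$ be the string in $\lambda+\Z\alpha$ where $m_\alpha\leq m$. Then
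\[
e^\mu b^m=\pm a_\alpha^{-m}e^\lambda+(\text{a $K$-combination of earlier }e^\nu).
\]
This element lies in $(\cA_{\leq\lambda})_x$, because $\cA/\cA_{\leq\lambda}$ is torsion-free, and it generates the graded piece at $\lambda$. As $\lambda$ varies, these elements form an $R$-basis of $\cA_x$. So $\cA_x=R[\Lambda][b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
A flat quasicoherent sheaf on $\cM$ is determined, inside its generic stalk, by its stalks in codimension one. To see this, tensor it with the exact sequence $0\to\cO_\cM\to K\to\bigoplus_{\operatorname{codim}x=1}K/\cO_{\cM,x}$.

By Proposition \ref{prop:gerbe} and Lemma \ref{lem:homology}, both $\cO_J$ and $\cA$ are flat subalgebras of $K[\Lambda]$, and their stalks in codimension one agree. So they are equal. By flatness their coproducts can be compared generically, where both are $e^\lambda\mapsto e^\lambda\otimes e^\lambda$.

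Forming comodules commutes with $-\otimes_{\pi_0k}F$, so the left side of the equivalence is $\coMod_\cA(\QCoh(\cM))$. By flat descent along $\kappa$, the right side is $\coMod_{\cO_J}(\QCoh(\cM))$.
\end{proof}

\begin{corollary}\label{cor:affine}
Theorem \ref{thm:main} holds for $\QQ[u^{\pm1}]$ and for $\KU$.
\end{corollary}

\begin{proof}
Choose nonzero simple root vectors $e_i\in\ld{\fr b}$, and nontrivial elements $u_i$ of the simple root subgroups. In characteristic zero, $h+e_1+\cdots+e_r$ has an $r$-dimensional centralizer in $\ld G$ for every $h\in\ld{\fr t}$ \cite[Lemma 10]{Kos1}. In any characteristic, the same is true of $tu_1\cdots u_r$ for every $t\in\ld T$ \cite[4.7, 8.8]{Ste}. These formulas therefore define Kostant sections, and Theorem \ref{thm:compare} and Remark \ref{rmk:codim} apply.

Our regular locus is the usual one. An element with an $r$-dimensional centralizer in $\ld G$ is regular in our sense. Conversely, an element that is regular in our sense is $\ld B$-conjugate to a value of the section.
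\end{proof}

\section{The elliptic case}\label{sec:elliptic}

In this section $C=E$, and $F$ has any characteristic.

\begin{theorem}\label{thm:section}
If $\ld G$ is adjoint, then $\cX$ has a Kostant section.
\end{theorem}

We need three lemmas. The first two provide a regular point in each fibre, for any $\ld G$. The third provides the section at the bottom of the tower.

\begin{lemma}\label{lem:nilpotent}
Let $H$ be a connected reductive group over $F$, with maximal torus $\ld T$ and opposite Borel subgroups $B^\pm$. Let $e=e_1+\cdots+e_s$ be a sum of nonzero root vectors for the simple roots $\alpha_1,\dots,\alpha_s$. Then $\dim Z_{B^+}(e)\leq r$.
\end{lemma}

\begin{proof}
Choose a weight $\omega_i$ that is positive on $\alpha_i^\vee$ and zero on the other simple coroots. In the irreducible representation with lowest weight $-\omega_i$, let $f_i$ be the matrix coefficient from the lowest weight line to the highest. Then $f_i(1)=0$, and $f_i$ vanishes nowhere on $B^-wB^-$ if $w\omega_i$ is antidominant.

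Let $z\in Z_{B^+}(e)$, and write $z=b_1\dot wb_2$ with $b_1,b_2\in B^-$. Then
\[
\Ad(\dot w)\Ad(b_2)e=\Ad(b_1^{-1})e.
\]
Both $\Ad(b_2)e$ and $\Ad(b_1^{-1})e$ lie in $\sum_jF^\times e_j+\fr b^-$. So each $w^{-1}\alpha_j$ is simple or negative. If $w\neq1$, choose $i$ with $w\alpha_i<0$. No $w^{-1}\alpha_j$ equals $\alpha_i$, so $\langle w\omega_i,\alpha_j^\vee\rangle\leq0$ for all $j$, and $f_i(z)\neq0$.

The common zeros of $f_1,\dots,f_s$ on $Z_{B^+}(e)$ therefore lie in $B^+\cap B^-=\ld T$. Since they fix $e$, they lie in the centre of $H$, which has dimension $r-s$. Krull's height theorem, applied at the identity, gives the bound.
\end{proof}

\begin{lemma}\label{lem:fibres}
Every geometric fibre of $\cX_j\to\cM$ has a regular point.
\end{lemma}

\begin{proof}
We may take $j=n$. The image of $\cX^\reg$ is open, so it suffices to treat $x\in\cM(F)$. The $\ld T$-bundle $x$ gives the trivial line bundle for each root of $\ld N_x$. By Lemma \ref{lem:tower}(b), the fibre is therefore $\Bun_{\ld N_x}(E)/\ld T=Y/\ld B_x$. Here $Y$ classifies $\ld N_x$-bundles trivialized at $o$, and $\ld B_x$ acts through its conjugation action on $\ld N_x$.

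The line bundle $\cO(-o)$ has $\mathrm{H}^0=0$ and $\mathrm{H}^1=F$. So $Y$ is an iterated $\GG_a$-torsor over a point, and in particular a smooth irreducible variety. The trivial bundle is a fixed point, with tangent space the representation $\ld{\fr n}_x$. Deformation to the normal cone of this point is an irreducible $\ld B_x$-variety over $\Aff^1$, with special fibre $\ld{\fr n}_x$ and all other fibres $Y$. The locus in it where stabilizers have dimension at most $r$ is open. It is nonempty by Lemma \ref{lem:nilpotent} for $H=\ld G_x$, so it meets a copy of $Y$.
\end{proof}

Assume until the end of the proof of Theorem \ref{thm:section} that $\Lambda=Q$. Let $\beta\neq\gamma$ be positive roots. The roots in their plane form a system of type $A_1\times A_1$ or $A_2$. A base of this system extends to a base of $\Phi$, and it generates the same lattice as $\beta,\gamma$. Thus $\beta,\gamma$ extend to a basis of $\Lambda$. It follows that $D_\beta\cong E^{r-1}$ and $D_\beta\cap D_\gamma\cong E^{r-2}$ as schemes. Define a divisor on $D_\beta$ by
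\[
\Sigma_\beta=\sum_{\{\gamma,\gamma'\}:\ \gamma+\gamma'=\beta}D_\beta\cap D_\gamma,
\]
summed over unordered pairs of positive roots. Different pairs span different planes, so $\Sigma_\beta$ is reduced. All of its components contain the origin.

\begin{lemma}\label{lem:torsor}
There is a homomorphism $\Lambda\to\Pic(\cM)$, $\lambda\mapsto L_\lambda$, such that $L_\beta|_{D_\beta}\cong\cO(-\Sigma_\beta)$ for every positive root $\beta$.
\end{lemma}

\begin{proof}
For a lattice $X$, let $\Gamma^2X\subseteq X\otimes X$ be the group of symmetric tensors. It is spanned by the elements $\lambda^2=\lambda\otimes\lambda$. By the theorem of the cube, $\lambda\mapsto\lambda^*\cO(o)$ is quadratic. So $\lambda^2\mapsto\lambda^*\cO(o)$ defines a homomorphism $\theta:\Gamma^2X\to\Pic(\Hom(X,E))$, natural in $X$. We can take $L_\lambda=\theta(q(\lambda))^{-1}$ once we have a homomorphism $q:Q\to\Gamma^2Q$ with
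\begin{equation}\label{eq:condition}
q(\beta)=\sum_{\{\gamma,\gamma'\}:\ \gamma+\gamma'=\beta}\gamma^2\quad\text{in }\Gamma^2(Q/\Z\beta),\qquad\text{for all }\beta>0.
\end{equation}
A rational solution is
\begin{equation}\label{eq:q}
q(\lambda)=\frac12\sum_{\gamma>0}(\lambda,\gamma)\,\gamma^2.
\end{equation}
Indeed, in $q(\beta)$ modulo $\beta$, the terms for $\gamma$ and $s_\beta\gamma$ cancel when both roots are positive. The term $\gamma=\beta$ vanishes. The remaining $\gamma$ are those for which $\beta-\gamma$ is a positive root, and they have $(\beta,\gamma)=1$.

An integral solution for a Dynkin diagram gives one for any subdiagram: restrict $q$, and apply the projection that kills the extra simple roots. So it suffices to show that \eqref{eq:q} is integral in types $D_{2m}$ and $E_8$. For a root $\beta$, we have $2q(\beta)\equiv\sum_{\gamma\in\Phi,\,(\beta,\gamma)=1}\gamma^2$ modulo $2\Gamma^2Q$. To see that this sum is divisible by $2$, we may use the Weyl group to assume $\beta=\epsilon_1+\epsilon_2$. Put
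\[
s_{ij}=2\epsilon_i^2+2\epsilon_j^2=(\epsilon_i+\epsilon_j)^2+(\epsilon_i-\epsilon_j)^2\in\Gamma^2Q.
\]
In $D_{2m}$ the sum runs over $\epsilon_i\pm\epsilon_j$ with $i\leq2<j$, and it equals
\[
(2m-2)s_{12}+2(s_{34}+s_{56}+\cdots+s_{2m-1,2m}).
\]
In $E_8\supseteq D_8$ there are $32$ further roots $\frac12(\beta\pm\epsilon_3\pm\cdots\pm\epsilon_8)$, which contribute $8\beta^2+4(s_{34}+s_{56}+s_{78})$. Both expressions lie in $2\Gamma^2Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
Lemma \ref{lem:torsor} gives a $\ld T$-torsor on $\cM$, that is, a Kostant section $\kappa_0$ of $\cX_0$. Suppose it has been lifted to a Kostant section $\kappa_{j-1}$ of $\cX_{j-1}$. We lift it one step further. Write $\beta=\beta_j$, $D=D_\beta$, $\Sigma=\Sigma_\beta$, and $J=\Aut(\kappa_{j-1})|_D$. By Proposition \ref{prop:gerbe}, $J$ is flat over $D$.

\emph{Step 1: lifts are sections of a bundle of affine lines.} We apply Lemma \ref{lem:tower}(a). Over $D$ the map $L_\beta(-D)\to L_\beta$ is zero, so the isomorphism classes of lifts form a torsor $\cT\to D$ under $L_\beta|_D$. Over $\cM$ the same map is injective, with cokernel $L_\beta|_D$. So lifts of $\kappa_{j-1}$ over $\cM$ correspond bijectively to sections of $\cT$. Every lift is regular away from $D$.

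The group $J$ acts on $\cT$. In a local coordinate the action is $y\mapsto e^\beta y+\phi$, where $\phi$ is a regular function on $J$. For a geometric point $x$ of $D$, the regular point of $\cX_j$ given by Lemma \ref{lem:fibres} lies over $\kappa_{j-1}(x)$. Hence the regular lifts form a dense $J_x$-orbit in the line $\cT_x$.

\emph{Step 2: the fixed section.} By \eqref{eq:J}, the generic fibre of $J$ is $\ld T$. It is commutative and acts with nontrivial linear part, so it has a unique fixed point. This is a rational section $\sigma$ of $\cT$, and
\begin{equation}\label{eq:phi}
\phi=(1-e^\beta)\sigma.
\end{equation}
We claim that the divisor of poles of $\sigma$ is exactly $\Sigma$. Let $x$ have codimension one in $D$, and let $a$ be a uniformizer of $\cO_{D,x}$. The system $\Phi_x$ has rank at most two, so \eqref{eq:J} applies with $\Psi=\Phi_x\cap\{\beta_1,\dots,\beta_{j-1}\}$.

If $x\notin\Sigma$, then $|\Psi|\leq1$ and $\beta\notin\Z\Psi$. By \eqref{eq:J}, $e^\beta-1$ is nonzero modulo $a$. Since $\phi$ is regular, \eqref{eq:phi} shows that $\sigma$ has no pole at $x$.

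If $x\in\Sigma$, then $\Psi=\{\gamma,\gamma'\}$ with $\gamma+\gamma'=\beta$. Both $a_\gamma$ and $a_{\gamma'}$ restrict to uniformizers, so we may take them to restrict to $a$. Then
\begin{equation}\label{eq:order}
e^\beta-1=(1+ab_\gamma)(1+ab_{\gamma'})-1=a\,(b_\gamma+b_{\gamma'}+ab_\gamma b_{\gamma'}),
\end{equation}
and the last factor is nonzero modulo $a$. So $\sigma$ has at most a simple pole. If it had no pole, then $e^\beta\equiv1$ and $\phi\equiv0$ modulo $a$, and $J_x$ would act trivially on $\cT_x$. This contradicts Step 1, and the claim follows.

\emph{Step 3: which lifts are regular.} By \eqref{eq:order}, $e^\beta=1$ on $J$ over the generic points of $\Sigma$. Since $J$ is flat and $\Sigma$ is reduced, this holds over all of $\Sigma$. So for $x\in\Sigma$ the group $J_x$ acts by translations. It has a dense orbit, so it is transitive, and every point of $\cT_x$ is regular. On $D\smallsetminus\Sigma$ the section $\sigma$ is defined, and it is fixed by $J$, again by flatness. There $J_x$ acts by dilations about $\sigma(x)$, so the regular points are exactly those of $\cT_x\smallsetminus\{\sigma(x)\}$.

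\emph{Step 4: the new section.} Fix an isomorphism $L_\beta|_D(\Sigma)\cong\cO_D$. For a local section $y$ of $\cT$, Step 2 shows that $\sigma-y$ is a local section of $\cO_D$. Its restriction to $\Sigma$ does not depend on $y$, so these restrictions glue to a function on $\Sigma$. If $\Sigma$ is nonempty, it is proper, connected, and reduced. The function is then a constant $c$, and $c\neq0$ because $\sigma$ does have a pole. If $\Sigma$ is empty, put $c=1$.

Now $\tau=\sigma-c$ is an everywhere defined section of $\cT$, and it does not meet $\sigma$ over $D\smallsetminus\Sigma$. By Steps 1 and 3, it defines a Kostant section $\kappa_j$.
\end{proof}

\begin{corollary}
Theorem \ref{thm:main} holds for elliptic cohomology.
\end{corollary}

\begin{proof}
Let $\ld G$ be of any isogeny type. The codimension statement follows from Lemma \ref{lem:fibres} and Remark \ref{rmk:codim}. Use the subscript $\ad$ for objects attached to the adjoint group of $\ld G$. Let $\cX'$ and $\cA'$ be the pullbacks of $\cX^\reg_\ad$ and $\cA_\ad$ along the isogeny $\cM\to\cM_\ad$. By Theorems \ref{thm:section} and \ref{thm:compare} and Proposition \ref{prop:gerbe}(a), $\cX'$ is the classifying stack of $\spec_\cM\cA'$. Hence
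\begin{equation}\label{eq:neutral}
\coMod_{\cA'}(\QCoh(\cM))\simeq\QCoh(\cX').
\end{equation}
We show that each side of the desired equivalence is a product, indexed by $\Lambda/Q$, of copies of the corresponding side of \eqref{eq:neutral}.

The components of $\Gr_G$ split the coalgebra $\cA$ into summands indexed by $\Lambda/Q$. Multiplication by the grouplike units $e^\lambda$ identifies these summands with one another. The neutral summand is $\cA'$: by Lemma \ref{lem:homology}, both are flat subsheaves of $K[Q]$ with the same stalks in codimension one.

On the dual side, $\ld B=\ld B_\ad\times_{\ld T_\ad}\ld T$ gives $\cX^\reg=\cX'\times_{B\ld T_\ad}B\ld T$. This is a gerbe over $\cX'$, banded by the finite diagonalizable group $\Hom(\Lambda/Q,\GG_m)$. So $\QCoh(\cX^\reg)$ is the product of its weight subcategories, indexed by $\Lambda/Q$, and the one of weight zero is $\QCoh(\cX')$. Tensoring with the line bundles pulled back from $B\ld T$ identifies these subcategories with one another.
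\end{proof}

\appendix
\section{No Kostant section for \texorpdfstring{$\mathrm{Spin}_{10}$}{Spin(10)}}\label{app}

The Friedman--Morgan slice is equivariant for its $\GG_m$-action once the centre is removed from all automorphism groups; see the introduction of \cite{Dav}. The next example shows that the centre can obstruct every section over $\cM$.

\begin{prop}
If $\ld G=\mathrm{Spin}_{10}$ and $\End(E)=\Z$, then $\Bun^0_{\ld B}(E)$ has no Kostant section.
\end{prop}

\begin{proof}
Suppose that a Kostant section exists, with $\ld T$-torsor $L$ at $o$. Two roots whose sum is a root still extend to a basis of $\Lambda$. So Steps 1--3 above apply to the images of the section in the tower. At the step for $\beta$, let $\tau$ be the resulting section of $\cT$. Then $\tau-\sigma$ is a rational section of $L_\beta|_{D_\beta}$ with divisor $-\Sigma_\beta$.

Since $\End(E)=\Z$, the map $\theta$ identifies $\Gamma^2X$ with the N\'eron--Severi group of $\Hom(X,E)$ for every lattice $X$. The classes of the $L_\lambda^{-1}$ therefore give a homomorphism $q':\Lambda\to\Gamma^2\Lambda$ that satisfies \eqref{eq:condition} with $\Lambda$ in place of $Q$.

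Let $q$ be as in \eqref{eq:q}, and regard $f_i=(q'-q)(\epsilon_i)$ as a quadratic polynomial in $\epsilon_1,\dots,\epsilon_5$. Then $\epsilon_i\pm\epsilon_j$ divides $f_i\pm f_j$. So $f_i$ lies in the ideal $(\epsilon_i,\epsilon_j)$ for all four $j\neq i$, which forces $f_i=\epsilon_i\ell_i$ with $\ell_i$ linear. Now $\ell_i-\ell_j$ vanishes on both hyperplanes $\epsilon_i=\pm\epsilon_j$, so all the $\ell_i$ are equal. Hence the bilinear forms $q'(\lambda)$ and $q(\lambda)$ agree on $\lambda^\perp$ for every $\lambda$.

Take $\lambda=\frac12(\epsilon_1+\cdots+\epsilon_5)$, so that $q(\lambda)=\frac12\sum_{i<j}(\epsilon_i+\epsilon_j)^2$. Its value on the cocharacters $(1,-1,0,0,0)$ and $(0,1,-1,0,0)$ in $\lambda^\perp$ is $-3/2$. This contradicts the integrality of $q'(\lambda)$.
\end{proof}

\end{document}
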